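\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{Commutators of word values in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
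Let $u$ and $v$ be nontrivial words in disjoint sets of variables. We prove that
the word $[u,v]$ is surjective on every finite simple symplectic group of large
rank, and on every simple orthogonal group of large rank whose natural
quasisimple cover contains $-1$, which includes characteristic two. The bound on
the rank does not depend on the field. This settles Shalev's surjectivity
conjecture for these words and these groups. In the other classical groups of
large rank over a fixed field, at most a bounded number of conjugacy classes is
missed. The main tool is an asymptotic count of commutators whose two entries
both lie in prescribed conjugacy classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius showed that the number of ways to write an element $g$ of a finite
group $G$ as a commutator $[x,y]=xyx^{-1}y^{-1}$ is
\begin{equation}\label{eq:frob}
  \#\big\{(x,y)\in G^2:[x,y]=g\big\}=|G|\sum_{\chi\in\Irr(G)}\frac{\chi(g)}{\chi(1)}.
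\end{equation}
This formula underlies the proof by Liebeck, O'Brien, Shalev and
Tiep~\cite{LOST10} of Ore's conjecture, that every element of a finite
non-abelian simple group is a commutator. Call a word $w$ in a free group
\emph{surjective} on $G$ if the set $w(G)$ of its values equals $G$. Ore's
conjecture then says that $[x,y]$ is surjective on all these groups.

\medskip

A second family of surjective words comes from the Waring problem. Larsen,
Shalev and Tiep~\cite{LST11} proved that if $u$ and $v$ are nontrivial words in
disjoint sets of variables, then $uv$ is surjective on all sufficiently large
finite non-abelian simple groups. Both results are instances of a conjecture of
Shalev, see the surveys~\cite{Sha13,BGK14}: \emph{a word that is not a proper
power is surjective on all alternating groups of large degree and on all finite
simple groups of Lie type of large rank.} The condition on the rank is needed, by
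the examples of Jambor, Liebeck and O'Brien~\cite{JLO13}. For general words,
Schneider and Thom~\cite{ST21} proved an approximate version: in large rank,
every element is close to a value in the normalized rank metric.

\medskip

Here we combine the two situations above and consider the word $[u,v]$, which is
never a proper power. The question is whether the two entries of Ore's commutator
can be chosen to be values of two given words. We are not aware of an earlier
answer in large rank, even for the words $[x^a,y^b]$.

\begin{theorem}\label{thm:main}
Let $u$ and $v$ be nontrivial words in disjoint sets of variables. There is a
number $N$, depending only on $u$ and $v$, such that for all $m\geq N$ the word
$[u,v]$ is surjective on
\begin{enumerate}[\rm(i)]
\item $\mathrm{PSp}_{2m}(q)$, for every $q$;
\item $\mathrm{P}\Omega^{\epsilon}_{2m}(q)$, whenever $q$ is even or
$q^m\equiv\epsilon\pmod 4$, where $\epsilon=\pm1$.
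\end{enumerate}
Moreover, if $n$ is large in terms of $u$, $v$ and $q$, then $[u,v]$ is
surjective on $\mathrm{PSL}_n(q)$ when $q-1$ divides $n$, and on
$\mathrm{PSU}_n(q)$ when $q+1$ divides $n$.
\end{theorem}

In particular, for fixed $a,b\geq1$, every element of a simple symplectic group
of large rank, or of $\SL_n(2)$ for large $n$, is the commutator of an $a$-th
power and a $b$-th power. We deduce Theorem~\ref{thm:main} from a statement on
all classical groups. The terminology is explained in Section~\ref{sec:back}.

\begin{theorem}\label{thm:all}
Let $u,v$ be as above, and let $G$ be one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$,
$\Omega^{\epsilon}_n(q)$, with natural module $V$. There is a number $N$ such
that, for $n>N$, every $g\in G$ is a value of $[u,v]$ on $G$, except possibly
when $g$ acts as a scalar $\lambda\neq1$ on an orthogonal summand of $V$ of
codimension at most $N$. The number $N$ depends only on $u,v$ in the symplectic
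and orthogonal types, and only on $u,v,q$ in the linear and unitary types.
\end{theorem}

\begin{remark}
We do not obtain Shalev's conjecture for $[u,v]$ in full. In the simple classical
groups not listed in Theorem~\ref{thm:main}, the nearly scalar elements excluded
in Theorem~\ref{thm:all} remain undecided. For fixed $q$ they form a bounded
number of conjugacy classes. We also cannot remove the dependence on $q$ in the
linear and unitary types, and we do not treat alternating groups.
\end{remark}

\begin{remark}
Some exceptions in Theorem~\ref{thm:all} are unavoidable. Let $q$ be odd, and
suppose that $[z^{q^2-1},y]=-1$ in $\GL_n(q)$. Let $z_2$ be the $2$-part of $z$.
Then $x=z_2^{q^2-1}$ is semisimple and conjugate to $-x$. An eigenvalue of $z_2$
outside $\FF_{q^2}$ has degree divisible by $4$ over $\FF_q$. So the
$(-1)$-eigenspace of $x$, and the sum of its eigenspaces for all eigenvalues
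other than $1$, have dimensions divisible by~$4$. The eigenspaces for $1$ and
$-1$ have equal dimension, whence $4\mid n$. Thus $-1\in\Sp_{2m}(q)$ is not a
commutator of two $(q^2-1)$-th powers when $m$ is odd.
\end{remark}

\begin{remark}
If only $x$ is confined to a conjugacy class, the count~\eqref{eq:frob} becomes
$|x^G|\sum_\chi|\chi(x)|^2\overline{\chi(g)}/\chi(1)$. Sums of this kind were
used by Gow~\cite{Gow00}. We have to confine both entries, and then we know of no
formula involving only the character table. Our substitute is
Proposition~\ref{prop:coeff}, which leads to the asymptotic count in
Theorem~\ref{thm:count}. The other ingredients are the character bounds
of~\cite{GLT24,LT24} and a splitting of elements into orthogonal summands, in
the tradition of~\cite{LOST10,LST11}.
\end{remark}

Section~\ref{sec:back} collects the facts we need on classical groups, characters
and word values. Section~\ref{sec:direct} treats sums of many copies of one
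isometry by explicit matrices. Section~\ref{sec:formula} develops the character
formula for commutators, and Section~\ref{sec:small} applies it to elements with
small eigenspaces. Section~\ref{sec:rest} deals with the remaining elements and
completes the proofs.

\section{Background on classical groups and word values}\label{sec:back}

Fix a prime power $q$ and one of the four types: linear, unitary, symplectic,
orthogonal. Let $\FF=\FF_{q^2}$ in the unitary type and $\FF=\FF_q$ otherwise,
and put $Q=|\FF|$. A \emph{space} is a finite-dimensional $\FF$-vector space
carrying, according to the type, no form, a nondegenerate hermitian form, a
nondegenerate alternating form, or a quadratic form with nondegenerate polar
form. We write $\perp$ for orthogonal sums (direct sums in the linear type), and
$U^j$ for the sum of $j$ copies of $U$.

Let $I(V)$ be the isometry group of $V$. Let $\Omega(V)$ be the kernel of the
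determinant in the linear, unitary and symplectic types. In the orthogonal type
it is the kernel of the determinant and spinor norm for odd $q$, and of the
Dickson invariant for even $q$. These invariants are multiplicative on
orthogonal sums. They take values in an abelian group $A$ independent of $V$,
which has order at most $4$ in the symplectic and orthogonal types. For
$n=\dim V\geq9$, the group $\Omega(V)$ is quasisimple, its centre consists of
scalars, and
\begin{equation}\label{eq:order}
  Q^{n^2/3}\leq|\Omega(V)|\leq Q^{n^2}.
\end{equation}
See~\cite[Chapter~2]{KL90} for all this.

For isometries $g,h$ of two spaces, $g\cong h$ means that an isometry between the
spaces conjugates $g$ to $h$. We write $j\cdot g$ for the orthogonal sum of $j$
copies of $g$. An isometry is \emph{indecomposable} if its space is nonzero and
is not the orthogonal sum of two nonzero invariant subspaces. Let $e(g)$ be the
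largest dimension of an eigenspace of $g$ over $\overline{\FF}$. The commutant of
$g$ in $\End(V)$ has dimension at most $n\,e(g)$, so for $g\in G=\Omega(V)$ and
$n\geq9$ we have
\begin{equation}\label{eq:cent}
  |C_G(g)|\leq|G|^{3e(g)/n}.
\end{equation}
We use four known facts on isometries.

\begin{enumerate}[(F1)]
\item If $\dim U<\dim V$, then $U$ is isometric to an orthogonal summand of $V$.
This follows from the classification of forms.
\item The $\FF[t]$-module of an indecomposable isometry $g$ is either
indecomposable or the sum of two mutually dual indecomposable modules. In
particular $e(g)\leq2$. For each $L$ there is $\kappa(L)$, independent of $q$,
such that any given $\lambda\in\overline{\FF}$ is an eigenvalue of at most
$\kappa(L)$ isomorphism classes of indecomposable isometries of dimension at most
$L$. See~\cite{Wal63}, and~\cite{Hes79,LSe12} for characteristic two.
\item In the symplectic and orthogonal types, $2\cdot g\cong2\cdot g^{-1}$ for
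every isometry $g$. Indeed $g\cong g^{-1}$ by~\cite{Won66,Gow81}, except that in
the symplectic type with $q$ odd the conjugating map negates the
form~\cite{Won66}. On two copies this sign can be undone, because $-1$ is a sum
of two squares in $\FF_q$.
\item If $\dim V\geq9$, every element of $\Omega(V)$ is a commutator of two
elements of $\Omega(V)$~\cite{LOST10,LOST11}.
\end{enumerate}

\subsection{Character estimates}

Let $G=\Omega(V)$ with $n=\dim V\geq9$, and let $k(G)$ be its number of conjugacy
classes. Limits are taken as $n\to\infty$, uniformly in $q$ and in the type.

\begin{enumerate}[(C1)]
\item We have $k(G)\leq27.2\,q^n$~\cite{FG12}, and hence $k(G)=|G|^{o(1)}$.
\item For fixed $t>0$ we have $\sum_{1\neq\chi\in\Irr(G)}\chi(1)^{-t}\to0$
\cite[Theorem~1.2]{LS05}.
\item For every $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,1]$ such that
$|\chi(g)|\leq\chi(1)^\varepsilon$ for all $\chi\in\Irr(G)$ and all $g$ with
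$|C_G(g)|\leq|G|^{\delta(\varepsilon)}$ \cite[Theorem~1.3]{GLT24}.
\item There is an absolute constant $\gamma\in(0,1]$ such that
$|\chi(g)|\leq\chi(1)^{1-\gamma\alpha}$ for all $\chi\in\Irr(G)$ and all $g$ with
$|g^G|\geq|G|^\alpha$ \cite[Theorem~A]{LT24}.
\end{enumerate}

\subsection{A supply of word values}

The words $u,v$ are fixed from now on. Replace each variable of $u$ by a
commutator of two new variables. The resulting word $u'$ is nontrivial, and we
call the elements of $u'(I(V))$ the \emph{$u$-values} on $V$. They lie in
$u(\Omega(V))$, because commutators of $I(V)$ lie in $\Omega(V)$. Every identity
map is a $u$-value, and $u$-values are closed under $\cong$ and $\perp$. We
define $v$-values in the same way.

An isometry of $V$ is \emph{good} if it equals $[x,y]$ for a $u$-value $x$ and a
$v$-value $y$ on $V$. Good isometries are closed under $\cong$ and $\perp$. Since
$u$ and $v$ have no common variable, a good isometry of $V$ is a value of $[u,v]$
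on $\Omega(V)$.

\begin{lemma}\label{lem:values}
There are positive integers $M_0$ and $M(d)$, $d\geq1$, independent of $q$, with
the following properties. Let $a$ be an isometry of a space $U$.
\begin{enumerate}[\rm(i)]
\item If $a^d=1$, then $M(d)\cdot a$ is both a $u$-value and a $v$-value.
\item There is an isometry $a'$ of $U^{M_0}$ such that $a\perp a'$ is a
$u$-value, and likewise for $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $u$, since we may take common multiples in (i) and add
identity summands in (ii). Let $F$ be the free group on the variables of $u'$. If
a subgroup of index $j$ in a group acts on $U$ by isometries, then the induced
action on $U^j$ is also by isometries.

For (i), take the first quotient of $F$ by a term of its lower central series in
which $u'$ survives. There $u'$ is central of infinite order. Dividing by
$\langle u'^d\rangle$ gives a finitely generated nilpotent group, which is
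residually finite. Hence $F$ has a finite quotient $H$ in which the image $z$ of
$u'$ is central of order exactly $d$. Let $z$ act on $U$ as $a$, and induce from
$\langle z\rangle$ to $H$. Then $u'$ acts as $(|H|/d)\cdot a$.

For (ii), the theorem of M.~Hall, see~\cite[Proposition~I.3.10]{LS77}, gives a
subgroup $K$ of finite index in $F$ that has $\langle u'\rangle$ as a free
factor. So $K$ acts on $U$ by isometries with $u'$ acting as $a$. In the induced
action, $u'$ acts as $a$ on the summand of the trivial coset and preserves the
sum of the other summands.
\end{proof}

Let $\sigma$ be the cyclic shift of the summands of $U^\ell$, oriented so that
\begin{equation}\label{eq:shift}
 \big[\sigma,\,B_1\perp\dots\perp B_\ell\big]
 =B_2B_1^{-1}\perp B_3B_2^{-1}\perp\dots\perp B_1B_\ell^{-1}
\end{equation}
for all $B_1,\dots,B_\ell\in I(U)$.

\begin{lemma}\label{lem:xd}
Let $d\geq2$, and let $n=\dim V$ be large in terms of $d,u,v$. Then $G=\Omega(V)$
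contains an element $x_d(V)$ that is both a $u$-value and a $v$-value, with
\[
  e(x_d(V))\leq 2n/d\qquad\text{and}\qquad|C_G(x_d(V))|\geq|G|^{1/(12d^2)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be a space of dimension two, let $m$ be the largest multiple of $M(d)$
with $2dm<n$, and put $W=U^m$. By (F1), $V\cong W^d\perp V_1$ with
$\dim V_1\leq2dM(d)$. Let $x_d(V)=\sigma\perp1$, where $\sigma$ is the shift on
$W^d$. This $\sigma$ is a sum of $m$ copies of the shift on $U^d$, so
Lemma~\ref{lem:values}(i) applies. It is also a sum of $\dim W$ cyclic modules,
so $e(x_d(V))\leq n/d+\dim V_1\leq2n/d$. Finally, $x_d(V)$ commutes with
$(d\cdot z)\perp1$ for all $z\in\Omega(W)$. As $\dim W\geq n/(2d)$, the last
bound follows from~\eqref{eq:order}.
\end{proof}

\section{Direct proof for repeated isometries}\label{sec:direct}

The simplest elements to handle consist of many copies of one small isometry.

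\begin{proposition}\label{prop:repeat}
For every $L$ there is $T\geq1$ such that $T\cdot g$ is good for every isometry
$g$ of a space $U$ of dimension at most $L$. The number $T$ depends only on
$L,u,v$ and, in the linear and unitary types, on $q$.
\end{proposition}

\begin{proof}
In the linear and unitary types, let $d$ be a common multiple of the orders of
the groups $I(U)$ with $\dim U\leq L$. Formula~\eqref{eq:shift} with $\ell=d$ and
$B_i=g^i$ writes $d\cdot g$ as a commutator of two isometries of order
dividing~$d$. By Lemma~\ref{lem:values}(i) we can take $T=dM(d)$.

In the other two types, let $\pi$ and $\pi'$ permute the summands of $U^4$ as
$(1\,2)(3\,4)$ and $(1\,3)(2\,4)$, and put $D=g\perp1\perp g^{-1}\perp1$. Since
$\pi'D\pi'=D^{-1}$, we have $(D\pi')^2=1$. Since $\pi$ and $\pi'$ commute, we get
\[
  [\pi,D\pi']=\pi D\pi^{-1}D^{-1}=g^{-1}\perp g\perp g\perp g^{-1}\cong4\cdot g
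\]
by (F3). So we can take $T=4M(2)$.
\end{proof}

\section{A character formula for commutators with prescribed entries}
\label{sec:formula}

In this section $G$ is any finite group, and $\EE$ denotes the uniform average,
over $G$ unless indicated otherwise. For $x,y,g\in G$ put
\[
 R(x,y,g):=\frac{|G|}{|x^G|\,|y^G|}\,
 \#\big\{(x',y')\in x^G\times y^G:[x',y']=g\big\}.
\]
This would be equal to $1$ if the commutators were uniformly distributed. For
$\chi,\mu,\nu\in\Irr(G)$ define
\[
 m^\chi_\mu:=\langle\chi\overline\chi,\mu\rangle,\qquad
 c^\chi_{\mu\nu}:=\EE_{x,y}\,\chi([x,y])\,\overline{\mu(x)}\,\overline{\nu(y)},
\]
and consider the class function
\[
 a^\chi_\nu(x):=\EE_y\,\chi([x,y])\,\overline{\nu(y)}
   =\sum_\mu c^\chi_{\mu\nu}\,\mu(x).
\]
The average of $\chi([x',y'])$ over $x^G\times y^G$ is a class function of $y$
with expansion $\sum_\nu a^\chi_\nu(x)\nu(y)$. The distribution of $[x',y']$ is
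invariant under conjugation, so column orthogonality gives
\begin{equation}\label{eq:R}
 R(x,y,g)=\sum_{\chi,\nu\in\Irr(G)}\overline{\chi(g)}\,a^\chi_\nu(x)\,\nu(y).
\end{equation}

We do not try to evaluate the coefficients $c^\chi_{\mu\nu}$, which are sums of
the $6j$-symbols of recoupling theory. The following bounds are enough. The point
of the first is that it retains the factor $1/\chi(1)$ of
Formula~\eqref{eq:frob}.

\begin{proposition}\label{prop:coeff}
For all $\chi,\mu,\nu\in\Irr(G)$ and $x\in G$ we have
\[
 {\rm(i)}\quad|c^\chi_{\mu\nu}|\leq\frac{m^\chi_\mu\,m^\chi_\nu}{\chi(1)},
 \qquad\qquad
 {\rm(ii)}\quad0\leq a^\chi_\nu(x)\leq\frac{|C_G(x)|\,\nu(1)}{\chi(1)}.
\]
\end{proposition}

\begin{proof}
Let $\rho$ be a unitary representation on a space $E$ with character $\chi$.
Give $\End(E)$ the inner product $\langle X,Y\rangle=\tr(XY^*)$. The group acts
unitarily on $\End(E)$ by conjugation, with character $\chi\overline\chi$. Let
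$\mathcal B_\nu$ be an orthonormal basis of the $\nu$-isotypic component. It has
$m^\chi_\nu\nu(1)$ elements. The orthogonal projection onto this component is
\[
 \Pi_\nu(X)=\nu(1)\,\EE_y\,\overline{\nu(y)}\,\rho(y)X\rho(y)^{-1}
 =\sum_{S\in\mathcal B_\nu}\tr(S^*X)\,S.
\]
Applying this to matrix units, we find
\[
 \nu(1)\,\EE_y\,\overline{\nu(y)}\,\rho(y)_{ij}\,\rho(y^{-1})_{kl}
 =\sum_{S\in\mathcal B_\nu}S_{il}\,(S^*)_{kj}.
\]
Insert this identity, once for $x$ and once for $y$, into
$\chi([x,y])=\sum\rho(x)_{ij}\rho(y)_{jk}\rho(x^{-1})_{kl}\rho(y^{-1})_{li}$.
The result is
\begin{equation}\label{eq:6j}
 \mu(1)\nu(1)\,c^\chi_{\mu\nu}
 =\sum_{P\in\mathcal B_\mu}\sum_{S\in\mathcal B_\nu}\tr(SPS^*P^*)
 =\sum_{P,S}\langle SP,PS\rangle.
\end{equation}
The operators $\sum_PPP^*$ and $\sum_PP^*P$ do not depend on the choice of the
orthonormal basis $\mathcal B_\mu$, so they commute with $\rho(G)$. By Schur's
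lemma and a comparison of traces, both equal the scalar
$m^\chi_\mu\mu(1)/\chi(1)$. Therefore
\[
 \sum_{P,S}\|SP\|^2=\sum_{P,S}\|PS\|^2
 =\frac{m^\chi_\mu\,\mu(1)\,m^\chi_\nu\,\nu(1)}{\chi(1)},
\]
and (i) follows from~\eqref{eq:6j} by the Cauchy--Schwarz inequality.

For (ii), note that
$\nu(1)a^\chi_\nu(x)=\langle\Pi_\nu(\rho(x)^*),\rho(x)^*\rangle\geq0$. The mean
of $a^\chi_\nu$ is $c^\chi_{1\nu}$, which is at most $m^\chi_\nu/\chi(1)$ by (i).
Moreover $m^\chi_\nu=\langle\chi,\chi\nu\rangle\leq\nu(1)$, by comparing degrees.
It remains to observe that the value at $x$ of a nonnegative class function is at
most $|C_G(x)|$ times its mean.
\end{proof}

When $\nu$ has large degree, we instead sum over $\chi$ first and use the
symmetry coming from the centralizer of $x$.

\begin{proposition}\label{prop:coset}
For all $\nu\in\Irr(G)$ and $x,g\in G$ we have
\[
 \Big|\sum_\chi\overline{\chi(g)}\,a^\chi_\nu(x)\Big|
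 \leq|C_G(g)|\,\Big(\EE_{h\in C_G(x)}\frac{\nu(h)}{\nu(1)}\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The sum equals $\EE_z\,f(z)\overline{\nu(z)}$, where $f(z)=|C_G(g)|$ if
$[x,z]\in g^G$ and $f(z)=0$ otherwise. For $h\in C_G(x)$ we have $[x,zh]=[x,z]$.
We may thus replace $\nu(z)$ by $\varphi(z)=\EE_{h\in C_G(x)}\nu(zh)$. The
orthogonality relations give
\[
 \EE_z|\varphi(z)|^2=\EE_{h,h'\in C_G(x)}\frac{\nu(h'^{-1}h)}{\nu(1)}
 =\EE_{h\in C_G(x)}\frac{\nu(h)}{\nu(1)},
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main theorem for elements with small eigenspaces}
\label{sec:small}

We return to $G=\Omega(V)$ with $n=\dim V$. No constant in this section depends
on $q$, in any of the four types.

\begin{theorem}\label{thm:count}
There is an absolute constant $\beta>0$ such that for every $\alpha\in(0,1]$
there is $\theta>0$ with the following property. If $x,y,g\in G$ satisfy
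\[
 |G|^\alpha\leq|C_G(x)|\leq|G|^\beta,\qquad
 |C_G(y)|\leq|G|^\theta,\qquad|C_G(g)|\leq|G|^\theta,
\]
then $R(x,y,g)=1+o(1)$ as $n\to\infty$, uniformly in $q,x,y,g$.
\end{theorem}

\begin{proof}
With the notation of (C3) and (C4), put
\[
 \varepsilon=1/30,\quad\delta=\delta(\varepsilon),\quad\beta=\delta/20,\quad
 \eta=\gamma\alpha\beta/4,\quad\theta=\eta/2,
\]
and write $k=k(G)$. We split the sum~\eqref{eq:R} into four parts, according to
the degrees of $\nu$ and $\chi$. In the first two we use the bound
$|\psi(z)|\leq|C_G(z)|^{1/2}$, valid for all $\psi\in\Irr(G)$.

\step{1} \emph{The terms with $\nu(1)>|G|^\beta$.}
At most $k|G|^{\alpha/2}$ elements of $G$ lie in classes of size less than
$|G|^{\alpha/2}$. Their proportion in $C_G(x)$ is at most
$k|G|^{-\alpha/2}\leq k|G|^{-2\eta}$. For every other element $h$, (C4) gives
$|\nu(h)|/\nu(1)\leq\nu(1)^{-\gamma\alpha/2}\leq|G|^{-2\eta}$. By
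Proposition~\ref{prop:coset}, the total contribution of these terms has absolute
value at most
\[
 k\cdot|G|^{\theta}(k+1)^{1/2}|G|^{-\eta}\cdot|G|^{\theta/2}
 =k(k+1)^{1/2}|G|^{-\eta/4},
\]
which tends to zero by (C1).

\step{2} \emph{The terms with $\nu(1)\leq|G|^\beta$ and $\chi(1)>|G|^{4\beta}$.}
By Proposition~\ref{prop:coeff}(ii), each has absolute value at most
$|G|^{\theta/2}|G|^{-2\beta}|G|^{\theta/2}\leq|G|^{-\beta}$. There are at most
$k^2$ of them, so they contribute $o(1)$.

\step{3} \emph{The terms with $\nu(1)\leq|G|^\beta$, $\chi\neq1$ and
$\chi(1)\leq|G|^{4\beta}$.}
Fix such a $\chi$ and put $\Phi(z)=\sum_\mu m^\chi_\mu|\mu(z)|$.
Proposition~\ref{prop:coeff}(i) gives
\[
 \sum_\nu|a^\chi_\nu(x)\,\nu(y)|\leq\frac{\Phi(x)\,\Phi(y)}{\chi(1)}.
\]
As in~\cite{GLT24}, we need to know that a tensor product of small characters has
few constituents. The proportion of $z\in G$ with $|C_G(z)|>|G|^\delta$ is at
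most $k|G|^{-\delta}$, and $\chi(1)^4\leq|G|^{4\delta/5}$. So (C3) and (C1) give,
for large $n$,
\[
 \sum_\mu m^\chi_\mu\leq\sum_\mu(m^\chi_\mu)^2=\EE_z|\chi(z)|^4
 \leq\chi(1)^{4\varepsilon}+k|G|^{-\delta/5}\leq2\chi(1)^{4\varepsilon}.
\]
If $m^\chi_\mu\neq0$, then $\mu(1)\leq\chi(1)^2$. The centralizers of $x,y,g$
have order at most $|G|^\delta$, so (C3) yields
$\Phi(x),\Phi(y)\leq2\chi(1)^{6\varepsilon}$ and
$|\chi(g)|\leq\chi(1)^\varepsilon$. The terms belonging to $\chi$ therefore
contribute at most $4\chi(1)^{13\varepsilon-1}\leq4\chi(1)^{-1/2}$. The sum over
$\chi$ is $o(1)$ by (C2).

\step{4} \emph{The terms with $\nu(1)\leq|G|^\beta$ and $\chi=1$.}
Here $a^1_\nu=1$ for $\nu=1$, and $a^1_\nu=0$ otherwise. These terms contribute
exactly $1$.
\end{proof}

\begin{corollary}\label{cor:small}
There are an absolute constant $\tau>0$ and a number $n_0=n_0(u,v)$ such that,
for $n=\dim V\geq n_0$, every $g\in\Omega(V)$ with $e(g)\leq\tau n$ is good.
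\end{corollary}

\begin{proof}
Fix an integer $d\geq6/\beta$, and let $\theta$ correspond to
$\alpha=1/(12d^2)$. Fix an integer $d'\geq6/\theta$, and put $\tau=\theta/3$. By
Lemma~\ref{lem:xd} and~\eqref{eq:cent}, Theorem~\ref{thm:count} applies to
$x=x_d(V)$, $y=x_{d'}(V)$ and $g$. For large $n$ it gives $R(x,y,g)>0$.
\end{proof}

\section{Proof of the main theorem for the remaining elements}\label{sec:rest}

We will split an arbitrary element into a repeated part, covered by
Proposition~\ref{prop:repeat}, and a part in which small summands are rare. If
the latter has large dimension, Corollary~\ref{cor:small} applies to it. If its
dimension is bounded, it need not be good, and we have to absorb it into the
repeated part.

\subsection{Absorbing a summand of bounded dimension}

Call an isometry of a nonzero space \emph{absorbing} if it is the identity or is
not a scalar.

\begin{proposition}\label{prop:absorb}
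For all $s,T\geq1$ there is $J\geq1$ with the following property. If
$g_0\in\Omega(V_0)$, if $h\in I(U)$ is absorbing, and if $\dim V_0,\dim U\leq s$,
then $g_0\perp(jT)\cdot h$ is good for some $j\leq J$. The number $J$ depends
only on $s,T,u,v$ and, in the linear and unitary types, on $q$.
\end{proposition}

\begin{proof}
We say \emph{bounded} for bounded in terms of the data on which $J$ may depend.
Put $h_1=(9T|A|)\cdot h$, and replace $g_0$ by $g_0\perp h_1$ and $h$ by
$2s\cdot h_1$. After a bounded increase of $s$, we may thus assume that $T=1$,
that $h\in\Omega(U)$, and that $9\leq\dim V_0<\dim U\leq s$. By (F4),
$g_0=[a,b]$ with $a,b\in\Omega(V_0)$.

We claim that there are a bounded $j$ and isometries $x_1,y_1$ of $U^j$ such that
\begin{equation}\label{eq:claim}
 [x_1,y_1]\cong j\cdot h,\qquad x_1\text{ is a $u$-value},\qquad
 b\perp y_1\text{ is a $v$-value}.
\end{equation}
This suffices. Indeed, apply the claim also with $(v,u,a,h^{-1})$ in place of
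$(u,v,b,h)$. We obtain $x_2,y_2$ with $[y_2,x_2]\cong j'\cdot h^{-1}$, such that
$y_2$ is a $v$-value and $a\perp x_2$ is a $u$-value. Then
\[
 [\,a\perp x_1\perp x_2,\ b\perp y_1\perp y_2\,]\cong g_0\perp(j+j')\cdot h,
\]
where the first entry is a $u$-value and the second is a $v$-value.

To prove the claim we distinguish three cases. Let $b'$ be an isometry of
$V_0^{M_0}$ such that $b\perp b'$ is a $v$-value, as in
Lemma~\ref{lem:values}(ii). Both $b$ and $b\perp b'$ have trivial invariant in
$A$, so $b'\in\Omega(V_0^{M_0})$.

\case{The case $h=1$.} By (F1), $V_0^{M_0}$ is a summand of $U^{M_0}$. Take
$j=M_0$, $x_1=1$ and $y_1=b'\perp1$.

\case{The case of non-scalar $h$, in the symplectic and orthogonal types.}
Let $m\geq2$ be a multiple of $M(2)$, large in terms of $s,u,v$. Put $W=U^{4m}$,
$\Gamma=\Omega(W)$ and $h_W=4m\cdot h$.

We first show that the class of $h_W$ is large. Write $W=U\otimes\FF^{4m}$. The
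dot product on $\FF^4$ has a nonzero isotropic vector, so $\FF^{4m}$ contains a
totally isotropic subspace $E$ of dimension $m$. The subspace $X=U\otimes E$ is
totally singular, and $h_W$ acts on it as $h\otimes1$. By Witt's theorem, every
element of $\GL(X)$ extends to an isometry of $W$. So $h_W$ has at least as many
conjugates in $I(W)$ as $h\otimes1$ has in $\GL(X)$. As $h$ is not a scalar, its
commutant has codimension at least $2$ in $\End(U)$. The commutant of
$h\otimes1$ then has codimension at least $2m^2$ in $\End(X)$. Since
$|\GL(X)|\geq|\End(X)|/4$ and $|I(W):\Gamma|\leq4$, we get
\[
 |h_W^\Gamma|\geq Q^{2m^2}/16\geq Q^{m^2}\geq|\Gamma|^\alpha,
 \qquad\text{where }\alpha=1/(16s^2).
\]

Now put $\varepsilon=\gamma\alpha/4$ and fix an integer
$d\geq9/\delta(\varepsilon)$. By (F1) we can write $W\cong V_0^{M_0}\perp W'$.
Consider the elements
\[
 B_1=b'\perp x_d(W')\qquad\text{and}\qquad B_2=x_d(W)
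\]
of $\Gamma$. For large $m$ both satisfy $e(B_i)\leq3\dim W/d$, so their
centralizers have order at most $|\Gamma|^{\delta(\varepsilon)}$. By the
Frobenius formula for products of classes, $h_W$ lies in
$B_2^\Gamma(B_1^{-1})^\Gamma$ provided that
\[
 \sum_{\chi\in\Irr(\Gamma)}
 \frac{\chi(B_2)\,\overline{\chi(B_1)}\,\overline{\chi(h_W)}}{\chi(1)}\neq0.
\]
By (C3) and (C4), the term of $\chi$ has absolute value at most
$\chi(1)^{-\gamma\alpha/2}$. So (C2) shows that the sum is nonzero for large $m$.
Replacing $B_1$ and $B_2$ by conjugates, we may assume that $B_2B_1^{-1}=h_W$.

Let $x_1$ be the shift on $W^2$ and let $y_1=B_1\perp B_2$.
By~\eqref{eq:shift} and (F3),
\[
 [x_1,y_1]=h_W\perp h_W^{-1}\cong8m\cdot h.
\]
The isometry $x_1$ is a sum of $4m$ copies of the shift on $U^2$, so it is a
$u$-value. Finally $b\perp y_1\cong(b\perp b')\perp x_d(W')\perp x_d(W)$ is a
$v$-value.

\case{The case of non-scalar $h$, in the linear and unitary types.}
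The quasisimple group $\Gamma=\Omega(U)$ has bounded order. Put $\ell=2|\Gamma|$
and $M=M(\ell)$, and let $C$ be the class of $h$ in $\Gamma$. As $h$ is not
central, the normal subset $CC^{-1}$ is not central, so it generates $\Gamma$. By
(F1) we may regard $b\perp1$ as an element of $\Gamma$. Hence there is a sequence
\[
 1=D_0,\ D_1,\ \dots,\ D_r=b\perp1\qquad(1\leq r\leq|\Gamma|)
\]
with $D_iD_{i-1}^{-1}\in CC^{-1}$ for all $i$.

Fix $i$, and write $D_{i-1}=cZ$ and $D_i=c'Z$ with $c,c'\in C$ and $Z\in\Gamma$.
Consider the $\ell$-term sequence
\[
 Z,\quad c'Z,\quad cc'Z,\quad c'cc'Z,\quad\dots,
\]
obtained by multiplying on the left alternately by $c'$ and $c$. It closes up
because $(cc')^{\ell/2}=1$, and each term is an element of $C$ times the
cyclically preceding one. This remains true if we replace the second term $c'Z$
by $cZ$, because $cc'Z=(cc'c^{-1})\,cZ$. Let $Y_i$ and $Y_i'$ be the orthogonal
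sums of the terms of the original and of the modified sequence.
By~\eqref{eq:shift},
\[
 [\sigma,Y_i]\cong[\sigma,Y_i']\cong\ell\cdot h,\qquad
 Y_i\cong D_i\perp R_i,\qquad Y_i'\cong D_{i-1}\perp R_i,
\]
where $R_i$ is the sum of the $\ell-1$ common terms.

Let $x_1=rM\cdot\sigma$, and let $y_1$ be the orthogonal sum over $i$ of
$Y_i'\perp(M-1)\cdot Y_i$. Then $[x_1,y_1]\cong rM\ell\cdot h$, and $x_1$ is a
$u$-value. Each of $D_1,\dots,D_{r-1}$ is counted $M$ times in $y_1$, and $D_r$
is counted $M-1$ times. Therefore $b\perp y_1$ is isomorphic to the sum of an
identity map and
\[
 M\cdot\big(b\perp D_1\perp\dots\perp D_{r-1}\perp R_1\perp\dots\perp R_r\big).
\]
The isometry in parentheses has order dividing $\ell$, so $b\perp y_1$ is a
$v$-value by Lemma~\ref{lem:values}(i). This proves~\eqref{eq:claim} in all
cases.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
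Take $\tau$ and $n_0$ from Corollary~\ref{cor:small}, put
$L=\lceil4/\tau\rceil$, and take $T$ from Proposition~\ref{prop:repeat}. Fix an
integer
\[
 s\geq\max\big\{n_0,\ 2L,\ 8T\kappa(L)/\tau\big\},
\]
take $J$ from Proposition~\ref{prop:absorb}, and put $N=s+sJTL$. These numbers
depend on $q$ only in the linear and unitary types.

Let $g\in\Omega(V)$ with $\dim V>N$, and fix a decomposition of $g$ into
indecomposable isometries. Whenever an isomorphism class of dimension at most $L$
occurs at least $2T$ times, set aside a multiple of $T$ of its copies so that
between $T$ and $2T-1$ remain. This gives
\[
 g\cong g_0\perp T\cdot g_1,
\]
with given decompositions of $g_0$ and $g_1$. Each class of dimension at most $L$
occurs fewer than $2T$ times in $g_0$. Each class occurring in $g_1$ has
dimension at most $L$ and also occurs in $g_0$. By
Proposition~\ref{prop:repeat}, $T\cdot g_1$ is good. Hence $g_0\in\Omega(V_0)$,
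where $V_0$ is the space of $g_0$.

Suppose first that $\dim V_0\geq s$. At most $\dim V_0/L$ summands of $g_0$ have
dimension greater than $L$, so (F2) gives
\[
 e(g_0)\leq2\dim V_0/L+4T\kappa(L)\leq\tau\dim V_0.
\]
Then $g_0$ is good by Corollary~\ref{cor:small}, and so is $g$.

Suppose now that $\dim V_0<s$. Then fewer than $s$ classes occur in $g_1$. Call a
class \emph{frequent} if it occurs at least $J$ times in $g_1$. Assume that some
frequent class, or the sum of two distinct frequent classes, is an absorbing
isometry $h$. Its dimension is at most $2L\leq s$. Take $j\leq J$ as in
Proposition~\ref{prop:absorb}, and write $g_1\cong j\cdot h\perp g_2$. Then
\[
 g\cong\big(g_0\perp(jT)\cdot h\big)\perp T\cdot g_2
\]
is good, by Propositions~\ref{prop:absorb} and~\ref{prop:repeat}.

In the remaining case, all frequent classes are given by one and the same scalar
$\lambda\neq1$. The space $V_0$ and the summands of $T\cdot g_1$ from the other
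classes have total dimension at most $N$. So $g$ acts as $\lambda$ on an
orthogonal summand of codimension at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups in the statement are the quotients by the centre of groups
$G=\Omega(V)$ that contain all scalar isometries of $V$. For the orthogonal
groups with $q$ odd, see~\cite[Section~2.5]{KL90}. Let $N$ be as in
Theorem~\ref{thm:all}, and assume $\dim V>2N$. If $g\in G$ is not a value of
$[u,v]$, then it acts as a scalar $\lambda$ on an orthogonal summand of
codimension at most $N$. This scalar is an isometry of $V$, so
$\lambda^{-1}g\in G$. The element $\lambda^{-1}g$ fixes pointwise a subspace of
codimension at most $N$, so each of its other eigenspaces has codimension greater
than $N$. By Theorem~\ref{thm:all} it is a value of $[u,v]$, and it has the same
image as $g$ in $G/Z(G)$.
\end{proof}

\end{document}
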